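\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{choice}[theorem]{Choice}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euA}{\mathfrak A}
\newcommand{\euH}{\mathfrak H}
\newcommand{\euc}{\mathfrak c}
\newcommand{\eua}{\mathfrak a}
\newcommand{\eum}{\mathfrak m}
\newcommand{\cG}{\mathcal G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Map}{\mathrm{Map}}

\begin{document}
\title[Galois scaffolds after base change]{Semistable reduction for wild Galois extensions of local fields}
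\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11S15, Secondary 11R33, 11S31, 16T05}
\keywords{Galois scaffold, Galois module structure, Hopf order}

\begin{abstract}
Let $K$ be a complete local field, of characteristic $0$ or $p$, with
perfect residue field of characteristic $p$. Most totally ramified
Galois $p$-extensions of $K$ have no Galois scaffold. We prove that all
of them have one potentially. For each $n$ we give a single explicit
tower $(K_m)$ such that every totally ramified Galois extension $L/K$ of
degree $p^n$ keeps its Galois group and its ramification subgroups over
$K_m$, and acquires a Galois scaffold there for all large $m$. Its
valuation ring then becomes a torsor under a finite flat group scheme,
and is free over its associated order, which is a Hopf order. There is
no restriction on $p$, on the group, or on the ramification. In
characteristic $p$ the tower can be taken Galois over $K$. We prove a
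companion theorem for base change to Lubin--Tate division fields.
\end{abstract}

\maketitle

\section{Introduction}
By a local field we mean a complete discretely valued field whose
residue field is perfect of characteristic $p>0$. Let $L/K$ be a totally
ramified Galois extension of local fields, of degree $p^n>1$ and with
group $G$. The valuation ring $\euO_L$ is not free over $\euO_K[G]$, and
since Leopoldt \cite{leopoldt} it has been studied as a module over
$$\euA_{L/K}=\{\alpha\in K[G]:\alpha\euO_L\subseteq\euO_L\}.$$
The most favourable case is that $\euO_L/\euO_K$ is \emph{Hopf--Galois},
meaning that $\mathrm{Spec}\,\euO_L$ is a torsor under a finite flat
model of $G$ over $\euO_K$. Then $\euA_{L/K}$ is a Hopf order and
$\euO_L$ is free over it. More generally, a \emph{Galois scaffold} of
large precision reduces the structure of every ideal over its associated
order to a numerical calculation \cite{BCE}. Keating \cite{keating}
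proved that $L/K$ has a Galois scaffold if and only if it is
\emph{semistable} in the sense of Bondarko \cite{bondarko2}. Beyond
degree $p$, the main known examples are these.
\begin{enumerate}
\item Taylor \cite{taylor} and Childs and Moss \cite{CM} treat certain
  layers of Lubin--Tate towers and other Kummer extensions of formal
  groups. Bondarko \cite{bondarko1,bondarko2} describes all abelian
  semistable extensions by means of formal groups.
\item Elder \cite{elder} constructs scaffolds for near one-dimensional
  elementary abelian extensions in characteristic $p$. Byott and Elder
  \cite{BE} give sufficient conditions for any $p$-group, and verify
  them for elementary abelian families in characteristic $0$.
\item Elder and Keating \cite{EK} construct extensions with a scaffold
  for every $p$-group in characteristic $p$. Keating and Schwartz
  \cite{KS} do so for extraspecial groups in characteristic $0$.
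\end{enumerate}
All of these extensions are special. A scaffold forces the lower
ramification numbers to be congruent modulo $p^n$
\cite{bondarko2,keating}, which they usually are not, and a tame base
change does not repair this. Without a scaffold, explicit results are
scarce even in degree $p^2$; see \cite{BLP}. Abhyankar's lemma and the
semistable reduction theorems suggest the following question.

\begin{question}\label{ques}
Does every totally ramified Galois $p$-extension acquire a Galois
scaffold after a finite base change that preserves its Galois group and
its ramification subgroups? Can its valuation ring be made Hopf--Galois?
\end{question}

We answer both parts in the affirmative, with a base change that does
not depend on the individual extension. The precise form of the
following statement is Theorem \ref{main}.

\begin{theorem*}
For each local field $K$ and each $n\geq1$ there is an explicit tower
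$K\subset K_0\subset K_1\subset\cdots$ of finite separable extensions
with this property. If $L/K$ is any totally ramified Galois extension of
degree $p^n$, then $LK_m/K_m$ is totally ramified, with the same Galois
group and the same ramification subgroups. For all large $m$ it has a
Galois scaffold, and $\euO_{LK_m}/\euO_{K_m}$ is Hopf--Galois.
\end{theorem*}

The bound on $m$ is linear in the largest upper ramification number of
$L/K$. So in characteristic $0$ one field $K_m$ serves for all
extensions of degree $p^n$. In characteristic $p$ one field serves for
all those of bounded discriminant, and it may be taken Galois over $K$.

The same method applies to Lubin--Tate towers (Theorem \ref{LT}). A
suitable tower of this kind absorbs the abelian part of $L/K$, and what
remains becomes Hopf--Galois. This gives a nonabelian counterpart of the
results in (1).

The theorems are stated in \S\ref{sec-main}. In \S\ref{sec-crit} we give
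a sufficient condition for a scaffold in terms of Artin--Schreier
equations, valid for all $p$-groups in both characteristics. In
\S\ref{sec-chain} we show that every extension satisfies it after base
change. Consequences for ideals and Hopf orders are drawn in
\S\ref{sec-cons}. Our results concern $LK_m/K_m$. They do not decide
whether $\euO_L$ itself is free over $\euA_{L/K}$.

Several ingredients come from earlier work. The use of a filtration on
$L\otimes_KL$ is due to Bondarko, and Proposition \ref{pair} is a
quantitative version of one direction of Keating's equivalence. The
shape of the equations in Assumption \ref{ass-AS} is taken from
\cite{elder,BE,EK}, and the use of Moore determinants from \cite{EK}.
Base change along an auxiliary extension of large degree with one
prescribed ramification number is a method of Abrashkin
\cite{abrashkin}. That a deeply ramified base change acts on shallow
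extensions like an inverse Frobenius is the principle behind the field
of norms \cite{wintenberger}.

\subsection{Discussion of our approach}
The extensions of \cite{elder,BE} are given by equations
$x_i^p-x_i=a_i$ in which, up to small errors, the ratios $a_i/a_j$ are
high $p$-th powers. A wild base change can create this situation.

\begin{example}\label{ex}
Let $K=\kappa((t))$ with $\kappa$ algebraically closed of characteristic
$p$. Let $q$ be a power of $p$, let $c>0$ be prime to $p$, and adjoin a
root of $\xi^q-\xi=t^{-c}$. The new field is $\kappa((s))$, where
$\xi=s^{-c}$ and $t=s^q(1-s^{(q-1)c})^{-1/c}$. If $c<u<2c(1-1/q)$, then
$$t^{-u}\equiv s^{-qu}-\frac uc\,(s^{c-u})^q\,\xi \pmod s .$$
In an Artin--Schreier equation, $s^{-qu}$ may be replaced by $s^{-u}$,
which is negligible beside the second term when $q$ is large. So all
equations with ramification number in this range become approximately
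proportional to the same element $\xi$, and the coefficients are $q$-th
powers.
\end{example}

In general the ramification numbers are spread over a long interval.
The successive layers of $L/K$ are not defined over $K$, and in
characteristic $0$ they need not be given by Artin--Schreier equations
at all. We therefore use a tower of steps like that of Example \ref{ex},
with ramification numbers on a fine grid. By the time the tower comes
close to a given layer of $L/K$, all earlier layers have become nearly
unramified, and the given layer descends to the base up to a small
error. The next step linearizes it, as in the example. The later steps
only extract $q$-th roots. A compatibility between consecutive steps
ensures that all layers end up proportional to one element.

\subsection{Notation}\label{notation}
We fix an algebraic closure of the base field and a valuation $v$ on it,
to be normalized when needed. Its maximal ideal is $\eum$, and $O(r)$
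denotes an element with $v\geq r$. A local field $E$ has prime element
$\pi_E$, maximal ideal $\euP_E$ and normalized valuation $v_E$. In
characteristic $p$ we have $v(p)=\infty$.

For a finite Galois extension $L/K$ with group $G$, we measure the upper
numbering with $v$: we write $G^u$ for the upper ramification group whose
usual index is $u/v(\pi_K)$. Put $G^{u+}=\bigcup_{t>u}G^t$, and let
$L_u$, $L_{u+}$ be the fixed fields of $G^u$, $G^{u+}$. A \emph{break} is
a number $u>0$ with $G^u\neq G^{u+}$. The term \emph{ramification
number} keeps its usual meaning. We rescale the Herbrand function in the
same way, so that $\psi_{L/K}(u)$ is $v(\pi_L)$ times its usual value at
$u/v(\pi_K)$. The following facts are standard \cite[IV]{serre}.
\begin{enumerate}
\item[(R1)] For $u>0$ we have $u/[L:K]\leq\psi_{L/K}(u)\leq u$, and
  $v(\sigma x-x)\geq v(x)+\psi_{L/K}(u)$ for $\sigma\in G^u$, $x\in L$.
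\item[(R2)] The groups $G^u$ are compatible with quotients. If $E/K$ is
  a Galois subextension and $H=\Gal(L/E)$, then
  $G^u\cap H=H^{\psi_{E/K}(u)}$ and
  $\psi_{L/K}=\psi_{L/E}\circ\psi_{E/K}$.
\item[(R3)] Let $L/K$ be a totally ramified $p$-extension. Its breaks
  are integer multiples of $v(\pi_K)/[L:K]$ and are unchanged by tame
  base change. Put
  $$\delta(L/K)=\sum_{g\neq1}v(g\pi_L/\pi_L-1).$$
  If $u>0$ and no break exceeds $u$, then
  $\psi_{L/K}(u)=u-\delta(L/K)$. In particular $\delta(L/K)<u$.
\end{enumerate}

We also use Abrashkin's \emph{elementary extensions}
\cite[\S4.3]{BE}. Let $q$ be a power of $p$ such that the residue field
of $E$ contains $\bF_q$. Let $\beta\in E$ with $p\nmid v_E(\beta)$ and
$0<c=-v(\beta)<v(p)$, and let $\xi^q-\xi=\beta$. Then $E(\xi)/E$ is
totally ramified of degree $q$. Since
$(\xi+T)^q-(\xi+T)-\beta\equiv T^q-T\bmod\eum$, it is Galois, and the
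conjugates of $\xi$ differ by units. So its only break is $c$, and
\begin{equation}\label{psi-elem}
\psi_{E(\xi)/E}(u)=\begin{cases}u/q&\text{if }u\leq c,\\
u-c+c/q&\text{if }u\geq c.\end{cases}
\end{equation}

\section{Main result: Galois scaffolds after base change}\label{sec-main}

Let $K$ be a local field and let $N=p^n>1$. The tower depends on two
choices.

\begin{choice}\label{choice1}
Choose integers $d$ and $\ell$, both prime to $p$, with
$$d\geq9N^2,\qquad \frac d{3N}\leq\ell\leq\frac{2d}{3N},$$
and a power $q>1$ of $p$ with $q\equiv1\bmod d^2$. Let $K_0$ be the tame
Galois extension of $K$ generated by the $(q-1)$-st roots of unity and
an element $\tau$ with $\tau^{d^2}=\pi_K$.
\end{choice}

The interval for $\ell$ has length at least $3N$, so $\ell$ may be taken
in any class modulo $N$ that is prime to $p$.

\begin{choice}\label{choice2}
For $m\geq1$ define $K_m$ by one of the following two rules.
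\begin{enumerate}
\item[(a)] In either characteristic, $K_m=K_{m-1}(\xi_m)$, where
  $$\xi_0=\tau^{-\ell},\qquad \xi_m^q-\xi_m=\tau^{-Nd}\xi_{m-1}.$$
\item[(b)] In characteristic $p$, $K_m=K_{m-1}(\alpha_m)$, where
  $\alpha_m^q-\alpha_m=\tau^{-\ell-mNd}$.
\end{enumerate}
\end{choice}

In case (b), $K_m/K_0$ is elementary abelian. Moreover $K_m/K$ is
Galois, because the conjugates of $\tau$ lie in $\bF_q^\times\tau$.

\begin{theorem}\label{main}
Let $L/K$ be a nontrivial totally ramified Galois $p$-extension with
group $G$.
\begin{enumerate}
\item[(i)] For every $m$, the extension $LK_m/K_m$ is totally ramified
  with group $G$, and its ramification subgroups are those of $L/K$,
  renumbered.
\item[(ii)] Suppose that $[L:K]\leq N$ and that the upper ramification
  numbers of $L/K$ are at most $Nm/d$. Then $LK_m/K_m$ has a Galois
  scaffold of precision at least $d^2/2$, and its lower ramification
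  numbers are congruent to $\ell$ modulo $[L:K]$.
\item[(iii)] If in addition $\ell\equiv-1\bmod N$, then
  $\euO_{LK_m}/\euO_{K_m}$ is Hopf--Galois. Its associated order is a
  Hopf order in $K_m[G]$, over which $\euO_{LK_m}$ is free.
\end{enumerate}
\end{theorem}

For a local field $F$ with finite residue field and a prime element
$\pi$, let $F_{\pi,m}$ be the Lubin--Tate field of $\pi^m$-division
points.

\begin{theorem}\label{LT}
Suppose that $K$ has finite residue field, and let $L/K$ be a totally
ramified Galois $p$-extension with nonabelian group $G$. There is a
constant $C$ with the following property. Let $F/K$ be any finite tame
extension whose ramification index and residue cardinality are at least
$C$. Then $F$ has a prime element $\pi$ such that, for all large $m$,
the extension $LF_{\pi,m}/F_{\pi,m}$ is totally ramified with group
$[G,G]$, has a Galois scaffold, and has a Hopf--Galois valuation ring.
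\end{theorem}

Both theorems apply to the wild inertia group of an arbitrary finite
Galois extension, on taking the maximal tame subextension as base field.
They are proved in \S\ref{proofs}.

\section{Extensions with Galois scaffold}\label{sec-crit}

In this section $L/K$ is a totally ramified Galois extension of degree
$N=p^n>1$ with group $G$. Its lower ramification numbers are
$b_1\leq\cdots\leq b_n$ and its breaks are $u_1\leq\cdots\leq u_n$, both
counted with multiplicity.

\subsection{Recognizing a scaffold}
We recall the definition in \cite[\S2]{BCE} for the case where all the
$b_i$ are congruent modulo $N$ to an integer $b$ prime to $p$. Let
$\eua(t)$ be the least nonnegative residue of $-tb^{-1}$ modulo $N$. A
Galois scaffold of precision $\euc$ consists of elements $\lambda_t\in L$
for $t\in\bZ$ and $\Psi_1,\dots,\Psi_n\in K[G]$, such that
$v_L(\lambda_t)=t$, $\lambda_{t+N}/\lambda_t\in K$, $\Psi_i1=0$, and the
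following holds modulo $\lambda_{t+p^{n-i}b_i}\euP_L^\euc$. If the digit
of $p^{n-i}$ in $\eua(t)$ is nonzero, then $\Psi_i\lambda_t$ is
$\lambda_{t+p^{n-i}b_i}$ times a unit of $\euO_K$. Otherwise it is zero.

For $a\in L$ let $\hat a\in\Map(G,L)$ be the function $g\mapsto ga$. The
rule $a\otimes a'\mapsto a\hat a'$ identifies $L\otimes_KL$ with
$\Map(G,L)$. For $f\in\Map(G,L)$ define
$$w(f)=\sup\Big\{\min_j v(a_ja_j'): f=\sum_ja_j\hat a_j'\Big\}.$$
Then $w(f+f')\geq\min(w(f),w(f'))$ and $w(ff')\geq w(f)+w(f')$. If
$p\nmid v_L(z)$, the elements $z^s$ for $0\leq s<N$ form a $K$-basis of
$L$ whose valuations $v_L$ are distinct modulo $N$. Expanding each
$a_j'$ in this basis gives
\begin{equation}\label{w-basis}
w\Big(\sum_{s=0}^{N-1}a_s\hat z^s\Big)=\min_s v(a_sz^s)\qquad(a_s\in L).
\end{equation}

\begin{lemma}\label{interp}
Let $H$ be normal in $G$. If $f\in\Map(G,L)$ is constant on the cosets
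of $H$ and all its values are $O(r)$, then $w(f)\geq r-\delta(L^H/K)$.
\end{lemma}
\begin{proof}
Let $\varpi$ be a prime element of $L^H$. The characteristic function of
the coset $g_0\in G/H$ is the product of
$(\hat\varpi-g\varpi)/(g_0\varpi-g\varpi)$ over $g\neq g_0$ in $G/H$.
This product has $w\geq-\delta(L^H/K)$.
\end{proof}

\begin{proposition}\label{pair}
Let $z\in L$ with $v_L(z)=-b$ prime to $p$, and let $\euc$ be an integer
with $1\leq\euc\leq v_L(p)$. Suppose that there is a function
$y\colon G\to K$ with
\begin{equation}\label{kummer}
w(\hat z-z-y)\geq v(z)+\euc\,v(\pi_L).
\end{equation}
Then $b_i\equiv b\bmod N$ for all $i$, and $L/K$ has a Galois scaffold
of precision $\euc$. If $b\equiv-1\bmod N$ and $\euc\geq N-1$, then
$\euO_L/\euO_K$ is Hopf--Galois, $\euA_{L/K}$ is a Hopf order, and
$\euO_L$ is free over it.
\end{proposition}
\begin{proof}
Put $f=\hat z-z-y$. For $g\neq1$, \eqref{w-basis} gives
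$v(f(g)-f(1))\geq w(f)+v(gz/z-1)>v(gz-z)$. So $gz-z$ has the same
valuation as $y(g)-y(1)\in K$. As $p\nmid b$, the values of
$v_L(gz-z)$ are the numbers $b_i-b$. Hence $b_i\equiv b\bmod N$.

By \eqref{w-basis}, the ring $\mathcal W=\{w\geq0\}$ has $\euO_L$-basis
$(\hat z/z-1)^s$, $0\leq s<N$. Since
$y/z\equiv\hat z/z-1\bmod\euP_L^\euc\mathcal W$, the $(y/z)^s$ form
another basis. In particular the $y^s$ form a $K$-basis of $\Map(G,K)$.
Let $\Psi^{(s)}\in K[G]$ be the dual basis, so that
$$\hat a=\sum_{s=0}^{N-1}(\Psi^{(s)}a)\,y^s\qquad(a\in L).$$
Then $\Psi^{(s)}1=0$ for $s>0$. For $0\leq k<N$ we compare coefficients
in the congruence
$(\hat z/z)^k\equiv(1+y/z)^k\bmod\euP_L^\euc\mathcal W$ and find
\begin{equation}\label{binom}
\Psi^{(s)}z^k\equiv\binom ks z^{k-s}\bmod z^{k-s}\euP_L^\euc.
\end{equation}
Now $\binom k{p^{n-i}}$ is congruent modulo $p$ to the digit of
$p^{n-i}$ in $k$, and $p\in\euP_L^\euc$. So we obtain a scaffold by
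taking
$$\lambda_t=\pi_K^{(t+b\eua(t))/N}z^{\eua(t)},\qquad
\Psi_i=\pi_K^{(b_i-b)/p^i}\Psi^{(p^{n-i})}.$$

For the last assertion, multiply $z$ and $y$ by a power of $\pi_K$ so
that $v_L(z)=1$. The ring
$\mathcal R=\euO_L\otimes_{\euO_K}\euO_L\subset\Map(G,L)$ has
$\euO_L$-basis $\hat z^s$. Since $\euc\geq N-1$, \eqref{w-basis} and
\eqref{kummer} give $y\equiv\hat z\bmod\euP_L\mathcal R$. So the $y^s$
are also a basis of $\mathcal R$. Thus
$B=\bigoplus_s\euO_Ky^s=\mathcal R\cap\Map(G,K)$ is a ring, and
$\mathcal R=\euO_L\otimes B$.

For $a\in\euO_L$ we have $\Psi^{(s)}a\in\euO_L$ and
$\hat a(gg')=\sum_sg(\Psi^{(s)}a)\,y(g')^s$. Hence the comultiplication
maps $\mathcal R$ into $\euO_L\otimes B\otimes B$, and so maps $B$ into
$B\otimes B$. Inversion on $G$ is a power map, so it too preserves $B$.
Thus $\mathrm{Spec}\,B$ is a finite flat model of $G$, and the equality
$\mathcal R=\euO_L\otimes B$ says that $\mathrm{Spec}\,\euO_L$ is a
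torsor under it. The dual Hopf order $\euH=\bigoplus_s\euO_K\Psi^{(s)}$
satisfies $\euH z^{N-1}=\euO_L$ by \eqref{binom}. Therefore
$\euH=\euA_{L/K}$ and $\euO_L$ is free.
\end{proof}

\subsection{Artin--Schreier classes}\label{AS}
We need Artin--Schreier theory in both characteristics; compare
\cite[III \S2]{FV}. Put $\wp(x)=x^p-x$. For $r\geq0$,
\begin{equation}\label{additive}
\wp(x\pm x')=\wp(x)\pm\wp(x')+O(v(p)-r)
\quad\text{if }x,x'=O(-r/p).
\end{equation}
Call $A$ \emph{admissible} if $v(A)>-v(p)$. For admissible elements of a
local field $E$, write $A\sim A'$ if $A-A'\equiv\wp(x)\bmod\eum$ for some
$x\in E$. By \eqref{additive} this is an equivalence relation compatible
with sums. If $A^p$ is admissible, then $A^p\sim A$. As the residue
field is perfect, each admissible $A$ is equivalent to an element $A'$
with $v(A')\geq v(A)$ that is \emph{reduced}, meaning that $v(A')\geq0$
or $p\nmid v_E(A')$.

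If $A$ is admissible and $\wp(x)\equiv A\bmod\eum$, then
$\wp(x+T)-A\equiv T^p-T\bmod\eum$. By Hensel's lemma, $E(x)$ contains a
solution of $\wp(X)=A$ congruent to $x+k$, for each $k\in\bF_p$. Hence
the \emph{root field} of $A$, generated over $E$ by one solution, is
Galois and depends only on the class of $A$. If $A$ is reduced, the root
field is unramified when $v(A)\geq0$, and otherwise has degree $p$ and
break $-v(A)$.

\begin{definition}
Let $u$ be a break of $L/K$ and let $\chi\colon G^u/G^{u+}\to\bF_p$ be a
homomorphism. An admissible element $A\in L_u$ \emph{belongs to $\chi$}
if there is $x\in L_{u+}$ with $\wp(x)=A$ and
$\sigma x\equiv x+\chi(\sigma)\bmod\eum$ for all $\sigma\in G^u$.
\end{definition}

We view the values of $\chi$ as integers between $0$ and $p-1$. By the
remarks above, it is enough to have $\wp(x)\equiv A\bmod\eum$. The
property depends only on the class of $A$ in $L_u$, and it is additive
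in the pair $(A,\chi)$. Moreover, if $A=O(-r)$ with $0\leq r<v(p)$, then
\begin{equation}\label{action}
\sigma x=x+\chi(\sigma)+O(v(p)-r)\qquad(\sigma\in G^u).
\end{equation}
Indeed $\wp(\sigma x-x)=O(v(p)-r)$ by \eqref{additive}, while
$\wp(T)\equiv\prod_{k=0}^{p-1}(T-k)\bmod p$.

\begin{lemma}\label{size}
Let $A$ belong to a character $\chi\neq0$ of $G^u/G^{u+}$, and let
$a\in K$ be admissible with $v(A-a)>-u/N$. Then $v(a)\leq-u$, with
equality if $a$ is reduced.
\end{lemma}
\begin{proof}
Let $x$ be as in the definition and let $\wp(x_0)=a$. By
\eqref{additive}, $v(x-x_0)>-u/(pN)$. The group
$\cG=\Gal(L_{u+}(x_0)/K)$ has order at most $pN$. If $v(a)>-u$, then
$\cG^u$ fixes $x_0$ and contains an element that moves $x$ by a unit. If
$a$ is reduced and $t=-v(a)>u$, then $\cG^t$ fixes $x$ and contains an
element that moves $x_0$ by a unit. In either case there is
$\sigma\in\cG^u$ with $v((\sigma-1)(x-x_0))=0$. But by (R1) this
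valuation is at least $v(x-x_0)+u/(pN)>0$.
\end{proof}

\subsection{A sufficient condition for arbitrary $p$-groups}

\begin{choice}
Choose homomorphisms $\chi_i\colon G^{u_i}/G^{u_i+}\to\bF_p$ for
$1\leq i\leq n$, so that for each break $u$ those with $u_i=u$ form a
basis of $\mathrm{Hom}(G^u/G^{u+},\bF_p)$.
\end{choice}

\begin{assumption}\label{ass-gap}
We have $v(p)\geq2u_n$, and $u_i\leq u_j/(4N)$ whenever $u_i<u_j$.
\end{assumption}

\begin{assumption}\label{ass-AS}
There are $\beta,\omega_1,\dots,\omega_n\in K$, with $v_K(\beta)=-b$
prime to $p$, and elements $A_i$ belonging to $\chi_i$, such that
$$\omega_i^N\beta=O(-u_i),\qquad
A_i=\omega_i^N\beta+O\Big(-\frac{u_i}{2N}\Big).$$
\end{assumption}

\begin{theorem}\label{criterion}
Under Assumptions \ref{ass-gap} and \ref{ass-AS}, the hypotheses of
Proposition \ref{pair} hold with this $b$ and with
$\euc=\lceil b_1/2\rceil$.
\end{theorem}
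\begin{proof}
Apply Lemma \ref{size} to each nonzero $\bF_p$-linear combination of the
$\chi_i$ with a given break. It shows that $v(\omega_i^N\beta)=-u_i$,
and that the $\omega_i$ of any one valuation have leading coefficients
that are linearly independent over $\bF_p$. In particular
$v(\omega_1)\geq\cdots\geq v(\omega_n)$.

We first find $\mu_i\in K$ with
\begin{equation}\label{mu}
\sum_{i=1}^n\mu_i\omega_i^{p^k}=\begin{cases}1&\text{if }k=0,\\
0&\text{if }0<k<n,\end{cases}
\qquad v(\mu_i)\geq-v(\omega_i).
\end{equation}
In the determinant of $(\omega_i^{p^k})$, the terms of least valuation
are those that assign larger exponents to larger breaks. Their sum is a
product of Moore determinants, one for each break, and by linear
independence its leading term does not cancel. So the determinant has
valuation $\sum_jp^{j-1}v(\omega_j)$. The minor obtained by deleting
$k=0$ and the index $i$ has valuation at least
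$\sum_{j<i}p^jv(\omega_j)+\sum_{j>i}p^{j-1}v(\omega_j)$. Cramer's rule
gives
$$v(\mu_i)\geq\sum_{j<i}(p^j-p^{j-1})v(\omega_j)-p^{i-1}v(\omega_i)
\geq-v(\omega_i),$$
which proves \eqref{mu}. Choose $\zeta$ with $\zeta^N=\beta$. The
inequality in \eqref{mu} then reads
\begin{equation}\label{mu2}
v(\mu_i)\geq v(\zeta)+u_i/N.
\end{equation}

Let $x_i\in L_{u_i+}$ be a root attached to $A_i$ and $\chi_i$, and put
$T_i=\sum_{k=0}^{n-1}(\omega_i\zeta)^{p^k}$. By \eqref{additive},
$\wp(T_i)=\omega_i^N\beta-\omega_i\zeta+O(0)$, and so
$\wp(x_i-T_i)=O(-u_i/N)$. Hence $x_i-T_i=O(-u_i/(2N))$. By \eqref{mu} we
have $\sum_i\mu_iT_i=\zeta$. So \eqref{mu2} gives
$$z:=\sum_{i=1}^n\mu_ix_i=\zeta+O\Big(v(\zeta)+\frac{u_1}{2N}\Big).$$
In particular $v_L(z)=-b$.

Next fix $i$ and choose representatives $h$ for the cosets of $G^{u_i}$.
Define $y_i\colon G\to K$ by $y_i(h\sigma)=\chi_i(\sigma)$ for
$\sigma\in G^{u_i}$. The value of $\hat x_i-x_i-y_i$ at $h\sigma$ is
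\begin{equation}\label{two-terms}
(hx_i-x_i)+h\big(\sigma x_i-x_i-\chi_i(\sigma)\big).
\end{equation}
Since $\wp(hx_i-x_i)=hA_i-A_i+O(0)=O(-u_i/(2N))$, the first term is
$O(-u_i/(4N))$. It is constant on the cosets of $G^{u_i}$, and
$\delta(L_{u_i}/K)\leq u_i/(4N)$ by (R3) and Assumption \ref{ass-gap}.
The second term is $O(u_i)$ by \eqref{action}. It is constant on the
cosets of $G^{u_i+}$, and $\delta(L_{u_i+}/K)<u_i$. Applying Lemma
\ref{interp} to each term of \eqref{two-terms}, we get
$w(\hat x_i-x_i-y_i)\geq-u_i/(2N)$.

Finally put $y=\sum_i\mu_iy_i$. By \eqref{mu2},
$$w(\hat z-z-y)\geq v(z)+\frac{u_1}{2N}=v(z)+\frac{b_1}2\,v(\pi_L).$$
As $w$ takes its finite values in $v(\pi_L)\bZ$, this is \eqref{kummer}.
Assumption \ref{ass-gap} gives $\euc\leq v_L(p)$.
\end{proof}

\section{Base change along a chain of elementary extensions}
\label{sec-chain}

We treat the towers of \S\ref{sec-main} together. Fix powers $N>1$ and
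$q$ of $p$, a real number $0\leq\theta<1$, and a normalization of $v$,
such that
\begin{equation}\label{standing}
q\geq18N^4,\qquad v(p)\geq9.
\end{equation}
Put
$$\gamma_i=i+\theta,\qquad c_1=\gamma_1,\qquad c_{i+1}=1+c_i/q,\qquad
\rho_i=c_i-c_i/q,\qquad\varepsilon=\frac1{3N^2}.$$
Then $1\leq c_i<2$ and $\varepsilon>5/q$.

\begin{definition}\label{chain}
Let $E_0$ be a local field whose residue field contains $\bF_q$. A
\emph{chain} is a finite or infinite sequence of fields
$E_i=E_{i-1}(\xi_i)$, $i\geq1$, with $\xi_i^q-\xi_i=\beta_i\in E_{i-1}$,
such that $v(\beta_i)=-c_i$, the integer $b=-v_{E_0}(\beta_1)$ is prime
to $p$, and
\begin{equation}\label{link}
\beta_{i+1}=\nu_i^N\xi_i+O(-3/q)\quad\text{for some }\nu_i\in E_i.
\end{equation}
\end{definition}

By \eqref{link} and induction, each $E_i/E_{i-1}$ is elementary with
break $c_i$, and
$v_{E_i}(\xi_i)=v_{E_{i-1}}(\beta_i)\equiv-b\bmod N$. Write
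$\psi_i=\psi_{E_i/E_0}$. Induction with \eqref{psi-elem} gives
\begin{equation}\label{psi-chain}
\psi_{i-1}(\gamma_i+f)=c_i+f,\qquad\psi_i(\gamma_i+f)=c_i/q+f
\qquad(f\geq0).
\end{equation}

The extension $E_i/E_0$ need not be Galois, so $\psi_i$ is to be read as
the composite of the functions $\psi_{E_k/E_{k-1}}$ for $k\leq i$. All
arguments below pass through one Galois step $E_k/E_{k-1}$ at a time.

Let $L/E_0$ be a totally ramified Galois $p$-extension. Call a break $u$
of $L/E_0$ \emph{separated} if $u=\gamma_j+f$ with $j\geq1$ and
$\varepsilon\leq f\leq1-\varepsilon$. Call it \emph{absorbed} if
$u=\gamma_j$ with $j\geq1$ and $L_{u+}\subseteq L_uE_j$.

\begin{assumption}\label{ass-L}
We have $[L:E_0]\leq N$. The breaks of $L/E_0$ are at least $2$, any two
differ by at least $2$, and each is separated or absorbed.
\end{assumption}

\begin{theorem}\label{chain-thm}
Let $(E_i)$ be an infinite chain, let $L/E_0$ satisfy Assumption
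\ref{ass-L}, and let $m$ be at least its largest break. Then $LE_m/E_m$
is totally ramified. If it is nontrivial, it satisfies Assumptions
\ref{ass-gap} and \ref{ass-AS} with $\beta=\xi_m$, and its first
ramification number is at least that of $L/E_0$.
\end{theorem}

\subsection{Preliminary results for Theorem \ref{chain-thm}}

\begin{lemma}\label{compositum}
Let $M/E_0$ be a totally ramified Galois $p$-extension, of any degree.
Suppose that its breaks among $\gamma_1,\dots,\gamma_i$ are absorbed,
and let $U$ be the set of its other breaks. Then $M'=ME_i$ is totally
ramified over $E_i$, with breaks $\psi_i(u)$ for $u\in U$. For $u\in U$
we have $M'_{\psi_i(u)}=M_uE_i$ and $M'_{\psi_i(u)+}=M_{u+}E_i$, and
restriction identifies $\Gal(M_{u+}E_i/M_uE_i)$ with
$\Gal(M_{u+}/M_u)$.
\end{lemma}
\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Put
$n_u=[M_{u+}:M_u]$. The absorbed layers become trivial over $E_i$, so
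for every $t>0$,
\begin{equation}\label{degree}
[M':M_tE_i]\leq\prod_{u\in U,\ u\geq t}n_u.
\end{equation}
In particular $\cG=\Gal(M'/E_{i-1})$ has order at most
$q\prod_{u\in U}n_u$. By (R2) and the induction hypothesis, its
filtration has a jump of order at least $n_u$ at $\psi_{i-1}(u)$ for
each $u\in U$. It also has a jump of order at least $q$ at the different
point $c_i=\psi_{i-1}(\gamma_i)$. So these are all the jumps, they have
exactly these orders, and $M'/E_{i-1}$ is totally ramified.

It follows that
$\Gal(M'/E_i)^{\psi_i(t)}=\cG^{\psi_{i-1}(t)}\cap\Gal(M'/E_i)$ has order
equal to the right side of \eqref{degree}. This group fixes $M_tE_i$ by
the induction hypothesis, so $M_tE_i$ is its fixed field. All the
assertions follow.
\end{proof}

The next lemma brings a layer down to the base field when the earlier
layers are nearly unramified.

\begin{lemma}\label{descent}
Let $M/E$ be a totally ramified Galois $p$-extension of degree at most
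$N$, with group $G$ and largest break $u$. Suppose that $v(p)>3u$ and
that all other breaks are at most $u'$, where $0<(p+1)u'<u/N$. Then to
each nonzero $\chi\colon G^u\to\bF_p$ there belongs an element
$$A=a+O(-(p+1)u'),\qquad\text{with }a\in E,\quad v(a)=-u.$$
\end{lemma}
\begin{proof}
We use an averaging device. A totally ramified Galois $p$-extension
$F'/F$ of degree $k$ contains an element $\vartheta$ of trace $1$ and
valuation $-\delta(F'/F)$, namely $\pi_{F'}^{k-1}/\Phi'(\pi_{F'})$,
where $\Phi$ is the minimal polynomial of $\pi_{F'}$. If $X\in F'$
satisfies $gX-X=O(r)$ for all $g$, then
\begin{equation}\label{average}
\Tr_{F'/F}(\vartheta X)=X+O(r-\delta(F'/F)).
\end{equation}

Now let $F=M_u$. Then $\delta(F/E)\leq u'$ and
$\delta(M/F)\leq\delta(M/E)<u$. The fixed field of $\ker\chi$ is cyclic
of degree $p$ over $F$, with break $\psi_{F/E}(u)\leq u<v(p)$. Such an
extension is the root field of an element whose valuation is minus the
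break \cite[III (2.4)]{FV}. After multiplying by an integer, we obtain
an element $A_0=O(-u)$ belonging to $\chi$. Let $x_0$ be its root. Take
$\vartheta=O(-u')$ in $F$ with $\Tr_{F/E}\vartheta=1$, and put
$$x=\sum_hh(\vartheta x_0)=O(-2u/p),$$
where $h$ runs through representatives for $G/G^u$. For $g\in G$ write
$gh=h'\sigma_h$, with $h'$ a representative and $\sigma_h\in G^u$. By
\eqref{action},
$$gx=x+\sum_hh'(\vartheta)\chi(\sigma_h)+O(v(p)-2u).$$
Hence $gx-x=O(-u')$, and so $g\wp(x)-\wp(x)=O(-pu')$.

The last ramification group $G^u$ is central \cite[IV \S2]{serre}. So
for $g\in G^u$ we have $h'=h$ and $\sigma_h=g$, whence
$$gx=x+\chi(g)+O(v(p)-2u),\qquad g\wp(x)-\wp(x)=O(v(p)-2u).$$
As $v(p)>3u$, \eqref{average} for $M/F$ gives $A\in F$ with
$A\equiv\wp(x)\bmod\eum$. This element is $O(-2u)$ and belongs to
$\chi$. Then \eqref{average} for $F/E$ gives $a\in E$ with
$A=a+O(-(p+1)u')$. Replace $a$ by an equivalent reduced element of $E$,
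and change $A$ by the same amount. Lemma \ref{size} now gives
$v(a)=-u$.
\end{proof}

The third lemma is the general form of Example \ref{ex}.

\begin{lemma}\label{expand}
Let $E_0\subset\cdots\subset E_i$ be a chain with $i\geq1$, and let
$a\in E_{i-1}$ be $O(-r)$. Then there are $P,Q\in E_i$ with
$$a=P^q+Q^q\xi_i+O(2\rho_i-r),\qquad P=O(-r/q),\qquad
Q^q\xi_i=O(\rho_i-r).$$
\end{lemma}
\begin{proof}
The residue field is perfect and $p\nmid v_{E_{i-1}}(\beta_i)$. So by
successive approximation $a$ is, up to $O(2\rho_i-r)$, a finite sum of
terms $\alpha^q\beta_i^k=O(-r)$ with $\alpha\in E_{i-1}$ and
$0\leq k<q$. Since $\beta_i=\xi_i^q(1-\xi_i^{1-q})$ and
$v(\xi_i^{1-q})=\rho_i$,
$$\alpha^q\beta_i^k=(\alpha\xi_i^k)^q-k(\alpha\xi_i^{k-1})^q\xi_i
+O(2\rho_i-r).$$
Take $P=\sum\alpha\xi_i^k$ and $Q=-\sum k\alpha\xi_i^{k-1}$. Modulo $p$,
the $q$-th power map is additive and fixes the integers, and we have
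$v(p)\geq2\rho_i$.
\end{proof}

\subsection{Proof of Theorem \ref{chain-thm}}
Fix a separated break $u=\gamma_j+f$ and a nonzero homomorphism
$\chi\colon\Gal(L_{u+}/L_u)\to\bF_p$. By Lemma \ref{compositum}, we may
regard $\chi$ as a character of the last ramification group of
$L_{u+}E_i/E_i$ for every $i$. An element that belongs to $\chi$ over
$E_i$ still does so over $E_{i+1}$. For $i\geq j$ the corresponding
break is
\begin{equation}\label{s}
s_i=\psi_i(u)=\frac{f+c_j/q}{q^{i-j}}<1-\frac3q .
\end{equation}
We prove by induction on $i\geq j$ that there is an element belonging to
$\chi$ of the form
\begin{equation}\label{claim}
\omega^N\xi_i+\eta,\quad\text{where }\omega\in E_i,\quad
\omega^N\xi_i=O(-s_i),\quad\eta\in L_uE_i,\quad
\eta=O\Big(-\frac{s_i}{2N}\Big).
\end{equation}

\subsubsection*{The step that linearizes}
Let $i=j$. The largest break of $L_{u+}E_{j-1}/E_{j-1}$ is $r=c_j+f$,
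and $1<r<3$. Any other break comes from a break $t$ of $L/E_0$ with
$2\leq t\leq u-2$. In that case $j\geq2$ and $t<\gamma_{j-1}$, so
$\psi_{j-1}(t)<2/q$ by \eqref{psi-chain}. We may therefore apply Lemma
\ref{descent} with $u'=2/q$. Since $2(p+1)\leq3N$, it gives an element
$a+O(-3N/q)$ belonging to $\chi$, with $a\in E_{j-1}$ and $v(a)=-r$.

Now apply Lemma \ref{expand} to $a$. We have
$$2\rho_j-r=c_j(1-2/q)-f\geq\varepsilon-2/q>0,\qquad\rho_j-r=-s_j.$$
So in $E_j$ we have $a\sim Q^q\xi_j+P$, with $Q^q\xi_j=O(-s_j)$ and
$P=O(-3/q)$. Take $\omega=Q^{q/N}$. This proves \eqref{claim} for $i=j$,
because
$$\frac{3N}q\leq\frac1{6N^3}=\frac\varepsilon{2N}\leq\frac{s_j}{2N}.$$

\subsubsection*{The later steps}
Assume \eqref{claim} for some $i\geq j$. We treat its two terms
separately. By \eqref{link}, by the equation for $\xi_{i+1}$, and by
Lemma \ref{expand}, each of the relations
$$\xi_i\approx\nu_i^{-N}\beta_{i+1},\qquad
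\beta_{i+1}\approx\xi_{i+1}^q,\qquad
\omega/\nu_i\approx\tilde\omega^q$$
holds up to a factor $1+O(1-3/q)$, for a suitable
$\tilde\omega\in E_{i+1}$. By \eqref{s} it follows that
$\omega^N\xi_i\equiv(\tilde\omega^N\xi_{i+1})^q\bmod\eum$. Hence
$$\omega^N\xi_i\sim\tilde\omega^N\xi_{i+1}=O(-s_{i+1}).$$

For the second term, put $F=L_uE_i$ and $F_1=FE_{i+1}$. All breaks of
$F/E_i$ are less than $1$. So $\Gal(F_1/E_i)^{c_{i+1}}$ fixes $F$ and
maps onto $\Gal(E_{i+1}/E_i)$, while the higher ramification groups are
trivial. By (R2) and (R1), $F_1/F$ is totally ramified of degree $q$,
with the single break $\psi_{F/E_i}(c_{i+1})\geq1/N$. This exceeds
$r=s_i/(2N)$, so $\psi_{F_1/F}(r)=r/q$.

The root field of $\eta$ over $F$ has no break above $r$. By (R2), its
root field over $F_1$ has no break above $r/q$. So a reduced element
$\tilde\eta\sim\eta$ of $F_1$ is $O(-r/q)=O(-s_{i+1}/(2N))$. The element
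$\tilde\omega^N\xi_{i+1}+\tilde\eta$ belongs to $\chi$, and the induction
is complete.

\subsubsection*{Conclusion}
By Lemma \ref{compositum}, $LE_m/E_m$ is totally ramified and its layers
correspond to the separated breaks of $L/E_0$. Its degree divides $N$,
so \eqref{claim} for $i=m$ gives Assumption \ref{ass-AS}. If $t<u$ are
separated breaks, then $t\leq u-2$, and \eqref{s} gives
$\psi_m(t)/\psi_m(u)\leq1/(\varepsilon q^2)\leq1/(4N)$. As
$\psi_m(u)<1$ and $v(p)\geq9$, Assumption \ref{ass-gap} holds. Finally
$\psi_m(u)/v(\pi_{E_m})\geq u/v(\pi_{E_0})$ by (R1), which is the
assertion about the first ramification number. \qed

\subsection{Proofs of Theorems \ref{main} and \ref{LT}}\label{proofs}

\begin{lemma}\label{are-chains}
Assume \eqref{standing}, and let the residue field of $E_0$ contain
$\bF_q$. Let $\varpi,\xi_0\in E_0$ with $v(\varpi)=1$,
$v(\xi_0)=-\theta$ and $p\nmid v_{E_0}(\xi_0/\varpi)$.
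\begin{enumerate}
\item[(a)] The fields $E_i=E_{i-1}(\xi_i)$, where
  $\xi_i^q-\xi_i=\xi_{i-1}/\varpi$, form a chain.
\item[(b)] If $E_0$ has characteristic $p$ and $p\mid v_{E_0}(\varpi)$,
  the fields $E_i=E_{i-1}(\alpha_i)$, where
  $\alpha_i^q-\alpha_i=\xi_0/\varpi^i$, form a chain.
\end{enumerate}
In both cases $\beta_1=\xi_0/\varpi$.
\end{lemma}
\begin{proof}
In both cases $E_0\subset E_1$ is a chain. Suppose that
$E_0\subset\cdots\subset E_i$ is a chain, with $i\geq1$.

(a) The element $\beta_{i+1}=\xi_i/\varpi$ has valuation $-c_{i+1}$.
Lemma \ref{expand} gives $1/\varpi=P^q+O(-1/q)$ with $P\in E_i$. Since
$\xi_i=O(-2/q)$, this proves \eqref{link}.

(b) The extension $E_0(\alpha_{i+1})/E_0$ is elementary with break
$\gamma_{i+1}$. By Lemma \ref{compositum}, $E_{i+1}/E_i$ is totally
ramified of degree $q$, with the single break $c_{i+1}$. Put
$r_k=\psi_k(\gamma_{i+1})$, so that
$r_k=r_{k-1}-\rho_k\geq r_{k-1}/q$ for $1\leq k\leq i$. Starting from
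$a_0=\xi_0/\varpi^{i+1}$, we define $a_k\in E_k$ with $a_k=O(-r_k)$ as
follows: apply Lemma \ref{expand} to $a_{k-1}$, and put
$a_k=a_{k-1}-P^q+P$.

Let $\beta_{i+1}=a_i$. Then $E_{i+1}=E_i(\xi_{i+1})$ with
$\xi_{i+1}^q-\xi_{i+1}=\beta_{i+1}$. At the last stage
$r_{i-1}=c_i+1<3$ and $2\rho_i-r_{i-1}\geq-2/q$. So
$\beta_{i+1}=Q^q\xi_i+O(-3/q)$, which is \eqref{link}. We have
$v(\beta_{i+1})\geq-r_i=-c_{i+1}$. The root field of $\beta_{i+1}$ is
generated by $\xi_{i+1}+\xi_{i+1}^p+\cdots+\xi_{i+1}^{q/p}$, so it is a
subextension of $E_{i+1}/E_i$ of degree $p$ and has break $c_{i+1}$.
Hence $v(\beta_{i+1})=-c_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Normalize $v$ by $v(\tau^{Nd})=1$. Then $v(p)\geq v(\pi_K)=d/N\geq9$ and
$q>d^2\geq81N^4$, so \eqref{standing} holds. By Lemma \ref{are-chains}
with $\varpi=\tau^{Nd}$ and $\xi_0=\tau^{-\ell}$, the fields $K_i$ form a
chain with
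$$\theta=\frac\ell{Nd}\in[\varepsilon,2\varepsilon],\qquad
b=Nd+\ell\equiv\ell\bmod N.$$
By (R3), the breaks of $LK_0/K_0$ are those of $L/K$, and they lie in
$\bZ[1/p]$. Since $0<\ell<d$ and $p\nmid d$, no $\gamma_i$ lies in
$\bZ[1/p]$. So (i) follows from Lemma \ref{compositum}.

If $[L:K]\leq N$, the breaks are positive integer multiples of
$d/N^2\geq9$. In particular they lie in $3\varepsilon\bZ$, so their
distance from $\theta+\bZ$ is at least $\varepsilon$. Thus Assumption
\ref{ass-L} holds for $LK_0/K_0$. The hypothesis of (ii) says that the
breaks are at most $m$. The first ramification number of $LK_0/K_0$ is
at least $d^2$, the ramification index of $K_0/K$. Parts (ii) and (iii)
now follow from Theorem \ref{chain-thm}, Theorem \ref{criterion} and
Proposition \ref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LT}]
Let $\kappa$ be the residue field of $K$. We use two facts from
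Lubin--Tate theory \cite{serre-cft}. The field $K_{\varpi,k+1}$ is the
largest abelian extension of $K$ from which the prime element $\varpi$
is a norm and whose upper ramification numbers are at most $k$. Its
filtration has a jump of order $|\kappa|$ at each of $1,\dots,k$.

Choose $\varpi$ to be a norm from $L$, and choose an integer $k$ bounding
the upper ramification numbers of $L/K$. Let $M/K$ be the maximal
$p$-subextension of $K_{\varpi,k+1}/K$, and put $\tilde L=LM$. Then
$L\cap M$ is the fixed field of $[G,G]$, so
$\Gal(\tilde L/M)\cong[G,G]$ is the commutator subgroup of
$\Gal(\tilde L/K)$. Thus $M$ is the maximal abelian subextension of
$\tilde L/K$, and so $\tilde L/K$ is totally ramified. Consequently each
jump of its filtration has order at most $|\kappa|$
\cite[IV \S2]{serre}. Its upper ramification numbers are at most $k$. If
one of them is an integer, the corresponding graded piece therefore maps
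isomorphically onto that of $M/K$. For the corresponding break $u$ this
means that
\begin{equation}\label{abelian-layer}
\tilde L_{u+}=\tilde L_uM_{u+}.
\end{equation}

Put $N=[\tilde L:K]$ and $C=18N^4$. Let $F/K$ be tame, with ramification
index $e\geq C$ and residue cardinality $q\geq C$, and take $v=v_F$. Then
\eqref{standing} holds. Let $\pi$ be a prime element of $F$ that is a
norm from $MF$. Choose division points with $\eta_1^{q-1}=-\pi$ and
$\eta_{i+1}^q+\pi\eta_{i+1}=\eta_i$. Put $E_i=F_{\pi,i+1}$ and
$\xi_i=\eta_{i+1}/\eta_1$. Then
$$\xi_0=1,\qquad\xi_i^q-\xi_i=-\xi_{i-1}/\pi.$$
By Lemma \ref{are-chains}(a), the $E_i$ form a chain with $\theta=0$ and
$b=q-1\equiv-1\bmod N$.

The extension $E_0/K$ is tame. So the breaks of $\tilde LE_0/E_0$ are
the numbers $u=et$, where $t\in N^{-1}\bZ$ is an upper ramification
number of $\tilde L/K$. They are positive multiples of $e/N\geq2$. If
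$t\notin\bZ$, then $u\in N^{-1}\bZ\setminus\bZ$, so $u$ is separated. If
$t\in\bZ$, then $M_{u+}F/F$ is abelian, $\pi$ is a norm from it, and its
upper ramification numbers are at most $u$. So $M_{u+}\subseteq E_u$, and
$u$ is absorbed by \eqref{abelian-layer}. Hence Assumption \ref{ass-L}
holds.

For $m\geq ek$ we have $M\subseteq E_m$, so $\tilde LE_m=LE_m$. Since
$E_m/F$ is abelian, $\Gal(LE_m/E_m)=[G,G]$. Theorems \ref{chain-thm} and
\ref{criterion} show that Proposition \ref{pair} applies to $LE_m/E_m$,
with $b\equiv-1\bmod N$ and $\euc\geq e/2\geq N$.
\end{proof}

\section{Galois module structure and Hopf orders}\label{sec-cons}

\subsection{Ideals}
Over $K_m$, the question of which ideals are free has one answer for all
extensions of a given degree.

\begin{corollary}
In the situation of Theorem \ref{main}(ii), the ideal $\euP_{LK_m}^h$ is
free over its associated order if and only if the numerical criterion of
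\cite[Theorem 3.1]{BCE} holds. This depends only on $[L:K]$, $\ell$ and
$h$.
\end{corollary}
\begin{proof}
The precision is at least $2N-1$, so that criterion is necessary and
sufficient for every ideal. It involves the lower ramification numbers
only through their classes modulo the degree.
\end{proof}

\subsection{Uniformity}

\begin{corollary}
Let $K$ be a local field.
\begin{enumerate}
\item[(i)] If $K$ has characteristic $0$, then for each $n$ there is a
  finite extension $K'/K$ such that every totally ramified Galois
  extension $L/K$ of degree $p^n$ is linearly disjoint from $K'$, and
  $\euO_{LK'}/\euO_{K'}$ is totally ramified and Hopf--Galois.
\item[(ii)] In either characteristic there is a tower $(K^{(n)})$ of
  finite separable extensions of $K$ such that every totally ramified
  Galois $p$-extension $L/K$ is linearly disjoint from all the
  $K^{(n)}$, and $\euO_{LK^{(n)}}/\euO_{K^{(n)}}$ is totally ramified
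  and Hopf--Galois for all large $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Take $v=v_K$. By (R3) the largest break is
$u=\psi_{L/K}(u)+\delta(L/K)$, and $\psi_{L/K}(u)$ is one of the terms of
$\delta(L/K)$. The usual bound on the different \cite[III \S6]{serre}
gives $\delta(L/K)\leq nv_K(p)$. So $u\leq2nv_K(p)$, and one value of
$m$ in Theorem \ref{main} serves for all $L$.

(ii) Put $K^{(0)}=K$. Obtain $K^{(n)}$ by applying Theorem \ref{main}
over $K^{(n-1)}$, with $N=p^n$ and $\ell\equiv-1\bmod N$. Take $m$ large
enough to cover the base changes of all $L/K$ of degree at most $p^n$
whose upper ramification numbers are at most $n$.
\end{proof}

\subsection{Hopf orders}
The Hopf orders produced here are explicit. In the situation of Theorem
\ref{main}(iii), let $z=\sum\mu_ix_i$ and $y=\sum\mu_iy_i$ be as in the
proof of Theorem \ref{criterion}, scaled so that $z$ is a prime element
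of $LK_m$. The proof of Proposition \ref{pair} shows that the associated
order is
$$\euH=\Big\{\sum_{g\in G}a_gg\in K_m[G]:
\sum_{g\in G}a_g\,y(g)^s\in\euO_{K_m}\text{ for }0\leq s<|G|\Big\},$$
that its dual is $\euO_{K_m}[y]$, and that $z^{|G|-1}$ is a free
generator of $\euO_{LK_m}$. So the method of \cite[\S5]{BE} for
constructing realizable Hopf orders can start from any totally ramified
$G$-extension.

When $K_m/K$ is Galois, the original Galois module is recovered by
descent.

\begin{corollary}\label{descend}
Let $K$ have characteristic $p$, and let $L/K$ be a totally ramified
Galois $p$-extension with group $G$. There are a finite Galois extension
$K'/K$ with group $\Gamma$, a $\Gamma$-stable Hopf order
$\euH\subset K'[G]$, and units $a_\sigma\in\euH^\times$ for
$\sigma\in\Gamma$, such that as $\euO_K[G]$-modules
$$\euO_L\cong\{\alpha\in\euH:\sigma(\alpha)\,a_\sigma=\alpha
\text{ for all }\sigma\in\Gamma\}.$$
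\end{corollary}
\begin{proof}
Take $K'=K_m$ as in Choice \ref{choice2}(b) and Theorem
\ref{main}(iii), and let $\euH$ be the associated order of $\euO_{LK'}$.
The group $\Gamma=\Gal(LK'/L)$ commutes with $G$ and preserves
$\euO_{LK'}$, so it preserves $\euH$. If $x$ is a free generator, then
so is $\sigma x$, and hence $\sigma x=a_\sigma x$ with
$a_\sigma\in\euH^\times$. Now take $\Gamma$-invariants in
$\euO_{LK'}=\euH x$.
\end{proof}

In characteristic $0$, the tower of Choice \ref{choice2}(a) preserves the
group but need not be Galois, while the tower of Theorem \ref{LT} is
abelian over $F$ but absorbs the abelian part of $L/K$. We have not been
able to obtain both properties at once.

\begin{question}
In characteristic $0$, can the base change in Question \ref{ques} always
be taken Galois over $K$?
\end{question}

\end{document}
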